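\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\WW{\mathfrak W}
\def\A{\mathrm A}
\def\U{\mathrm U}
\def\X{\mathrm X}
\def\Cl{\mathrm{Cl}}
\def\YN{\mathrm Y(\gl_N)}
\def\YS{\mathrm Y(\gl_N,\sigma)}
\def\MM{\mathsf M}
\def\LL{\mathsf L}
\def\HH{\mathcal H}
\def\Hom{\operatorname{Hom}}
\def\sgn{\operatorname{sgn}}
\def\hgt{\operatorname{ht}}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\ot{\otimes}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\half{{\textstyle\frac12}}
\newcommand{\sub}[1]{\par\bigskip\noindent\textbf{#1.}\ }
\newenvironment{stat}[1]{\par\medskip\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

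\title{\bf Tame Representations of Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazarov realized in tensor spaces the representations of the twisted Yangian
of $\so_N$ attached to skew Young diagrams. We place them in a family
parametrized by pairs of strictly dominant complex weights of an auxiliary
orthogonal Lie algebra. Each member of the family is the image of an explicit
operator, and we diagonalize the Gelfand-Zetlin subalgebra on it. Our main
result is the converse. For $N\ge3$, every irreducible finite-dimensional
representation with semi-simple action of this subalgebra is, up to a scalar
twist, a direct summand of a member of the family. This is the twisted
analogue of a theorem of Nazarov and Tarasov. We also settle the case $N=2$,
where the answer is different. In addition, our operators realize all
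irreducible finite-dimensional representations of spinor type.
\end{abstract}

%==============================================================================

\section{Twisted Yangian and its tame modules}

\noindent\textbf{1.1.}
The twisted Yangian $\YS$ arose in the work of Olshanski \cite{O} on
restricting representations from $\so_{N+M}$ to $\so_M$. We use the
conventions of \cite{N1}. Let $T(x)$ be the matrix of generating series of
the Yangian $\YN$. The coefficients of the entries of $T^t(-x)\,T(x)$ generate
the subalgebra $\YS$. It is a quotient of the extended twisted Yangian $\X_N$,
which has the generating series
$S_{ij}(x)=\de_{ij}+S_{ij}^{(1)}x^{-1}+\ldots$ and the relations
\begin{align}
(x^2-y^2)\,[S_{ij}(x),S_{kl}(y)]
={}&(x+y)\bigl(S_{kj}(x)S_{il}(y)-S_{kj}(y)S_{il}(x)\bigr)\notag\\
&-(x-y)\bigl(S_{ik}(x)S_{jl}(y)-S_{ki}(y)S_{lj}(x)\bigr)\label{rel}\\
&+S_{ki}(x)S_{jl}(y)-S_{ki}(y)S_{jl}(x).\notag
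\end{align}
The quotient map sends the matrix $S(x)$ to $T^t(-x)\,T(x)$. There are a
homomorphism $\beta_N:\X_N\to\U(\so_N)$, which factors through $\YS$, and an
automorphism $\eta_N$ of $\X_N$, given by
$$
\beta_N:\ S_{ij}(x)\mapsto\de_{ij}+\frac{E_{ij}-E_{ji}}{x+\frac12}\,,
\qquad
\eta_N:\ S(x)\mapsto S(-x-\tfrac N2)^{-1}.
$$
If $W$ is an $\X_N$-module and $V$ is a $\YN$-module, then $S(x)$ acts on
$W\ot V$ as $T^t(-x)S(x)T(x)$. For these facts see \cite{MNO}.

Multiplication of $S(x)$ by a scalar series with leading term $1$ is an
automorphism of $\X_N$. Two modules are \textit{similar} if they differ by such
an automorphism. All $\X_N$-modules below are finite-dimensional and similar
to $\YS$-modules. The Lie algebra $\so_N$ acts on them by
$E_{ij}-E_{ji}\mapsto S_{ij}^{(1)}$ for $i\ne j$. Similarity does not change
this action. For $N\ge2$ we put $H=\sqrt{-1}\,S_{12}^{(1)}$.

\sub{1.2}
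The centres of the algebras
$\mathrm Y(\gl_1,\sigma)\subset\ldots\subset\YS$ generate the
\textit{Gelfand-Zetlin subalgebra} of $\YS$. Write $S(x)$ as the product of a
lower unitriangular, a diagonal and an upper unitriangular matrix. Let
$D_1(x),\ldots,D_N(x)$ be the entries of the diagonal factor. The product
$D_1(x)D_2(x-1)\cdots D_i(x-i+1)$ is the Sklyanin determinant of
$\mathrm Y(\gl_i,\sigma)$, and its coefficients generate the centre of that
algebra; see \cite[Chapter 2]{M3} and \cite{LWZ}. So the coefficients of the
series $D_i(x)$ generate the Gelfand-Zetlin subalgebra. A module is
\textit{tame} if it has a basis of their joint eigenvectors. Tameness passes
to subquotients, to similar modules, and to restrictions to $\X_{N-1}$.

For the Yangian $\YN$, the irreducible tame modules were classified by Nazarov
and Tarasov \cite{NT}, who proved a conjecture of Cherednik. Up to similarity
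they are the tensor products of modules attached to skew Young diagrams, with
spectral parameters distinct modulo $\ZZ$.

The twisted Yangian has skew modules as well. Let $W_\la$ and $W_\mu$ be the
irreducible representations of the groups $O_{N+M}$ and $O_M$ labelled by
partitions $\la$ and $\mu$. The algebra $\X_N$ acts on the space
\begin{equation}\label{skew}
\Hom_{\,O_M}(W_\mu,W_\la)
\end{equation}
through $\beta_{NM}=\beta_{N+M}\circ\eta_{N+M}\circ\iota\circ\eta_N$, where
$\iota:\X_N\to\X_{N+M}$ is the natural map. Put
$$
f_\mu(x)=\prod_{j\ge1}\frac{(x-\mu_j+j)(x+j-1)}{(x-\mu_j+j-1)(x+j)}\,.
$$
Nazarov \cite[Theorem 3]{N1} showed that multiplying $S(x)$ by
$f_\mu(x-\frac M2+\frac12)$ turns (\ref{skew}) into a $\YS$-module. He
realized this module as the image of an element of the Brauer algebra; the
proofs are in \cite{N2}. Molev \cite{M2} gave another approach to the skew
modules, and found their Drinfeld polynomials in the symplectic case.

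The question of a twisted analogue of \cite{NT} is mentioned at the end of
\cite{N1} and is not treated there. Li and Prze\'zdziecki \cite{LP} proved
semi-simplicity and computed the spectrum for the evaluation modules over the
quantum affine counterpart of $\YS$. Shen, Song and Xiong \cite{SSX} described
integral weight modules over truncated shifted twisted Yangians by means of
diagram algebras. We know of no earlier classification of the irreducible tame
$\YS$-modules. It is given by Theorems 3 and 4 below.

\sub{1.3}
Take an integer $K\ge0$ and write $K=2m+2\ka$ where $m\in\ZZ$ and
$\ka\in\{0,\frac12\}$. Our parameters will be weights $a\in\CC^m$ of the Lie
algebra $\g=\so_K$. Denote by $a_\al$ the value of $a$ on the coroot of a root
$\al$. For the positive roots these values are $a_r\pm a_s$ with $r<s$, and
also $2a_r$ if $K$ is odd. The root $\al$ is \textit{integral} for $a$ if
$a_\al\in\ZZ$. The reflections in the integral roots generate a subgroup
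$\WW_a$ of the Weyl group $\WW$ of $\g$. The weight $a$ is \textit{dominant}
if $a_\al\ge0$ for all positive integral roots, and \textit{strictly dominant}
if all these inequalities are strict. It is \textit{regular} if $a_\al\ne0$
for all roots.

For $t\in\CC$ let $\Lambda^k(t)$ be the $k$th exterior power of $\CC^N$, on
which $\YN$ acts by
\begin{equation}\label{eval}
T_{ij}(x)\mapsto\de_{ij}-E_{ji}\,(x-t+\half)^{-1}.
\end{equation}
If $K$ is even, let $\Delta$ be the trivial $\so_N$-module. If $K$ is odd, let
$\Delta$ be the spinor $\so_N$-module of dimension $2^{[N/2]}$. Regard
$\Delta$ as a $\YS$-module by using $\beta_N$. For $a,b\in\CC^m$ put
$$
V(a,b)=\Delta\ot\Lambda^{k_m}(a_m)\ot\ldots\ot\Lambda^{k_1}(a_1)
\quad\text{where}\quad
k_r=\tfrac N2+a_r-b_r\,.
$$
We set $V(a,b)=0$ unless all $k_r\in\{0,\ldots,N\}$. When $V(a,b)\ne0$, the
weights $a$ and $b$ have the same integral roots.

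Let $N\ge3$. Consider the weight $\nu$ of $\so_N$ with the coordinates
$$
\nu_j=\ka+\#\{\,r\mid j\le k_r\le N-j\,\},\qquad 1\le j\le N/2\,.
$$
Call a composition factor of $V(a,b)$ \textit{leading} if it has the weight
$\nu$, up to the sign of the last coordinate. We use Molev's classification in
the following form.

\medskip
(A) \textit{For $N\ge3$, every irreducible module is similar to a leading
factor of some $V(a,b)$ with $0<k_r<N$ for all $r$.}
\medskip

\noindent
See \cite[Theorems 5.9 and 6.7]{M1} and their proofs. There each irreducible
module, or its conjugate by a reflection, is obtained from the product of the
highest vectors of an irreducible $\YN$-module and of a trivial or spinor
module. The former vector comes in turn from the product of the highest
vectors of exterior powers. The pairs $(a_r,k_r)$ are read off from the zeros
of the Drinfeld polynomials.

\sub{1.4}
For $p=1,\ldots,K$ write $\bar p=K+1-p$. Let $\Cl$ be the Clifford algebra with
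generators $\psi_{pi}$ where $i=1,\ldots,N$, and relations
$\psi_{pi}\psi_{qj}+\psi_{qj}\psi_{pi}=\de_{p\bar q}\,\de_{ij}$. Let $\Psi$ be
the $K\times N$ matrix $(\psi_{pi})$, and let $\Psi^*$ be the $N\times K$
matrix whose $(i,p)$ entry is $\psi_{\bar pi}$. The Lie algebra $\g$ is spanned
by the elements $G_{pq}=E_{pq}-E_{\bar q\bar p}$, which form a matrix $G$.
Those with $p<q$ span the positive nilpotent subalgebra $\n$, and those with
$p>q$ span the opposite subalgebra $\n_-$. The assignments
$$
G\mapsto\Psi\Psi^*-\tfrac N2
\qquad\text{and}\qquad
E_{ij}-E_{ji}\mapsto(\Psi^*\Psi-\tfrac K2)_{ij}
$$
define commuting homomorphisms from $\U(\g)$ and $\U(\so_N)$ to $\Cl$.

Fix an irreducible $\Cl$-module $P$. Its restriction to the even part of $\Cl$
does not depend on the choice. We identify $P$ with
$\Delta\ot\Lambda(\CC^N)^{\ot m}$. For $r\le m$ the generators
$\psi_{\bar ri}$ and $\psi_{ri}$ act by exterior multiplication and by
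contraction in the $r$th factor from the right, with the usual signs. Then
$V(a,b)$ becomes the subspace $P_{b-a}$ of $\g$-weight $b-a$.

Choose a real linear function $\phi$ such that the ratios
$\phi(\al)/\hgt\al$ are distinct for the positive roots $\al$; here $\hgt$ is
the height. Order the positive roots by increasing ratio. Let $e_\al,f_\al$ be
the root vectors from an $\mathfrak{sl}_2$-triple of $\al$. For dominant $b$
define an operator on $V(a,b)$,
\begin{equation}\label{F}
F(a,b)=\prod_{\al>0}^{\longrightarrow}\
\sum_{s\ge0}\ \frac{(-1)^s\,f_\al^{\,s}\,e_\al^{\,s}}
{s!\,(b_\al+1)\cdots(b_\al+s)}\ .
\end{equation}
The sums are finite and the denominators do not vanish. Denote the image of
this operator by $W(a,b)$.

\begin{stat}{Theorem 1}
a) For dominant $b$ the subspace $W(a,b)\subset V(a,b)$ is a $\YS$-submodule.
It is zero, or irreducible, or a direct sum of two irreducible modules.

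b) For $N\ge3$, every irreducible module is similar to a direct summand of
some $W(a,b)$.

c) Let $K=2m$ where $m\ge\la_1,\mu_1$. For $j=1,\ldots,m$ put
\begin{equation}\label{ab}
a_{m+1-j}=\tfrac M2-\mu'_j+j-1,
\qquad
b_{m+1-j}=\tfrac{N+M}2-\la'_j+j-1.
\end{equation}
Then $W(a,b)$ is equivalent to the space {\rm(\ref{skew})}, with $S(x)$ acting
as $f_\mu(x-\frac M2+\frac12)\,\beta_{NM}(S(x))$.
\end{stat}

In part (c) the numbers $k_r$ are the column lengths of the skew diagram, and
we recover the module of \cite[Theorem 3]{N1} inside the same tensor space.
For even $K$, parts (a) and (b) are a form of results of Khoroshkin and Nazarov
\cite{KN2}. They realized those irreducible modules where the action of
$\so_N$ integrates to $SO_N$. The use of Howe duality and of the extremal
projector in this setting is their idea. The modules of spinor type correspond
to odd $K$, and are not covered in \cite{KN2}. For example, if $K=3$,
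$a_1=\frac12$ and $k_1=1$, then (\ref{F}) projects $\Delta\ot\CC^N$ onto the
kernel of the Clifford multiplication. Our proof treats both parities of $K$
at once.

\sub{1.5}
A \textit{path} from $a$ to $b$ is a sequence $a=c^0,c^1,\ldots,c^N=b$ of
strictly dominant weights such that every difference $c^i-c^{i-1}$ belongs to
$\{\pm\frac12\}^m$. Put
$$
C_a(x)=x^{2\ka}\prod_{r=1}^m(x^2-a_r^2),
\qquad
g_a(x)=\frac{x+\ka}x\,\prod_{r=1}^m\frac{x-a_r+\frac12}{x-a_r-\frac12}\ .
$$

\begin{stat}{Theorem 2}
Let $a$ and $b$ be strictly dominant, and let $V(a,b)\ne0$. Then $W(a,b)$ is
non-zero and tame. It is a direct sum of subspaces of dimension $\dim\Delta$,
one for each path from $a$ to $b$. On the subspace of a given path, $D_i(x)$
acts as the scalar
\begin{equation}\label{spec}
\frac{C_{c^{i-1}}(x+\frac i2)}{g_a(x)\,C_{c^i}(x+\frac{i-1}2)}\ .
\end{equation}
Moreover,
$$
\dim W(a,b)=\dim\Delta\,\sum_{w\in\WW_a}\sgn w\
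\prod_{r=1}^m\binom N{\frac N2+(wa)_r-b_r}.
$$
\end{stat}

The weights (\ref{ab}) are strictly dominant, and all roots are integral for
them. In general, the integer coordinates of $a$ and the coordinates from
$\frac12+\ZZ$ give two separate integral root systems of orthogonal type. The
other coordinates give systems of type $A$. For example, take $N=3$, $K=8$,
$a=(\frac32,1,\frac12,0)$ and $b=(1,\frac32,0,\frac12)$. The integral roots
form the system $D_2\times D_2$, and $\dim W(a,b)=25$ while $\dim V(a,b)=81$.

Our main result says that for $N\ge3$ Theorem 2 accounts for all irreducible
tame modules. By (A), it applies to every irreducible module.

\begin{stat}{Theorem 3}
Let $N\ge3$. Let $L$ be similar to a leading factor of $V(a,b)$, where
$0<k_r<N$ for all $r$. The following conditions are equivalent:

a) the module $L$ is tame;

b) for some $w\in\WW$ the weights $wa$ and $wb$ are both strictly dominant,
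and $L$ is similar to a direct summand of $W(wa,wb)$;

c) $a_\al\,b_\al>0$ for every root $\al$ of $\so_K$ such that $a_\al\in\ZZ$.
\end{stat}

Condition (c) is the counterpart of the condition on the zeros of the Drinfeld
polynomials in \cite[Theorem 4.1]{NT}.

\sub{1.6}
For $N=1$ the twisted Yangian is commutative. Let $N=2$. For $\ga\in\CC$ let
$\CC_\ga$ be the one-dimensional module, pulled back through $\beta_2$, where
$H$ acts as $\ga$. In $\CC_\ga\ot\Lambda^1(a_m)\ot\ldots\ot\Lambda^1(a_1)$ the
eigenvalue $\ga+m$ of $H$ is simple. Let $L(\ga;a)$ be the composition factor
where it occurs. Its highest weight, in the sense of \cite{M1}, is
\begin{equation}\label{hw}
\frac{x-\ga+\frac12}{x+\frac12}\ \prod_{r=1}^m
\frac{x-a_r-\frac12}{x-a_r+\frac12}\ .
\end{equation}
An irreducible module is determined by its highest weight. Changing the sign
of $a_r$ multiplies (\ref{hw}) by an even series. Hence up to similarity
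$L(\ga;a)$ depends only on $\ga$ and on the multiset of squares $a_r^2$. We
also see from (\ref{hw}) that
\begin{equation}\label{absorb}
L(\ga;a_1,\ldots,a_m,\ga)\cong L(\ga+1;a_1,\ldots,a_m).
\end{equation}

A \textit{string} is a non-empty set $I=\{p,p+1,\ldots,q\}\subset\CC$. Let
$V(I)$ be the symmetric power of $\CC^2$ of degree $q-p+1$, with the action
(\ref{eval}) where $t=p$. In our notation, the results of
\cite[Section 5]{M1} for $N=2$ give the following; see also
\cite[Section 4.4]{M3}.

\medskip
(B) \textit{For $N=2$, every irreducible module is similar to some $L(\ga;a)$
with $\ga^2\ne a_r^2$ for all $r$. Each such $L(\ga;a)$ is similar to a tensor
product}
\begin{equation}\label{strings}
\CC_\ga\ot V(I_1)\ot\ldots\ot V(I_l),
\end{equation}
\textit{where the strings $I_1,\ldots,I_l$ together consist of the numbers
$a_1,\ldots,a_m$ taken with suitable signs.}

\begin{stat}{Theorem 4}
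Let $\ga^2\ne a_r^2$ for all $r$. The module $L(\ga;a)$ is tame if and only if
the $2m$ numbers $\pm a_1,\ldots,\pm a_m$ are pairwise distinct.
\end{stat}

Thus the module $L(0;1,1,0)\cong L(2;1)$ is tame, although the pair
$a=b=(1,1,0)$ violates condition (c). So Theorem 3 does not extend to $N=2$.
We prove Theorems 1 and 2 in Section 2, and Theorems 4 and 3 in Section 3.

%==============================================================================

\section{Modules associated with pairs of weights}

\noindent\textbf{2.1.}
Put $\A=\U(\g)\ot\Cl$. From now on the entries of $G$ are taken in the first
tensor factor. We embed $\g$ into $\A$ diagonally, by the matrix
$G'=G+\Psi\Psi^*-\frac N2$. The group $O_K$ acts on $\A$ by automorphisms. Put
$u=x+\frac{1-K}2$.

We need an identity valid for matrices over any ring, whenever the inverses
exist:
$$
R-R\,\Phi\,(1+\Phi^*R\,\Phi)^{-1}\Phi^*R=(R^{-1}+\Phi\Phi^*)^{-1}.
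$$
It shows that for a block matrix $\Theta=(\Psi,\Phi)$, the Schur complement of
the block $1+\Phi^*R\,\Phi$ in $1+\Theta^*R\,\Theta$ equals
\begin{equation}\label{schur}
1+\Psi^*(R^{-1}+\Phi\Phi^*)^{-1}\Psi .
\end{equation}
For even $K$, versions of the next two propositions appear in \cite{KN1}.

\begin{stat}{Proposition 1}
There is a homomorphism $\zeta:\X_N\to\A^{O_K}$ such that
$$
\zeta(S(x))=1+\Psi^*(u+G)^{-1}\Psi .
$$
\end{stat}

\pf
The right hand side is $O_K$-invariant. Adjoin to $\Psi$ a $K\times M$ matrix
$\Phi$ of new Clifford generators, and map $\U(\so_{N+M})$ to the larger
Clifford algebra as in Subsection 1.4. Put $v=u-\frac M2$. The image of
$\beta_{N+M}(S(x-\frac M2))$ is $(v+\Theta^*\Theta)/(v+\frac K2)$. By the
definition of $\beta_{NM}$, the image of $\beta_{NM}(S(x))$ is the Schur
complement of the lower right $M\times M$ block in this matrix. By
(\ref{schur}) it equals
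\begin{equation}\label{olsh}
\frac v{v+\frac K2}\,
\Bigl(1+\Psi^*\bigl(u+\Phi\Phi^*-\tfrac M2\bigr)^{-1}\Psi\Bigr).
\end{equation}
So $\zeta(S(x))$ satisfies (\ref{rel}) after the substitution
$G\mapsto\Phi\Phi^*-\frac M2$, for every $M$. The kernel of this substitution
in $\U(\g)$ is the annihilator of $\Sigma^{\ot M}$, where $\Sigma$ is the
spinor $\g$-module of dimension $2^m$. Since $\g$ acts on $\Sigma$ faithfully,
these kernels have zero intersection.
\epf

The module $\Sigma$ is self-dual. Its weights are the elements
$\ep\in\{\pm\frac12\}^m$, each of multiplicity one.

\sub{2.2}
We use the standard properties of the category $\mathcal O$ of $\g$; see
\cite{J1,J2}. Let $\MM(a)$ be the Verma module of highest weight $a-\rho$,
where $\rho_r=\frac K2-r$. Let $\MM(a)^\vee$ be its dual in $\mathcal O$, and
let $\LL(a)\subset\MM(a)^\vee$ be the irreducible submodule. For
$\mathsf E\in\mathcal O$ the space
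$$
\HH_b(\mathsf E)=\Hom_\g(\MM(b),\mathsf E\ot P)
$$
consists of the $\n$-invariant vectors of weight $b-\rho$ in $\mathsf E\ot P$.
The algebra $\X_N$ acts on it through $\zeta$. Let $\xi$ be the projection of
$\MM(a)^\vee$ onto its highest weight line, which we identify with $\CC$.
Since $\MM(a)^\vee$ is coinduced from the opposite Borel subalgebra, $\xi\ot1$
maps $\HH_b(\MM(a)^\vee)$ bijectively onto $P_{b-a}$.

For $r\le m$ put $a_{\bar r}=-a_r$. Put $x_p=x+a_p-\frac12$ if $p\ne\bar p$,
and $x_p=x$ if $p=\bar p$. Let $\Psi_p$ be the $p$th row of $\Psi$, and
$\Psi_p^*$ the $p$th column of $\Psi^*$.

\begin{stat}{Proposition 2}
Under this bijection $S(x)$ acts on $P_{b-a}$ as the matrix product
\begin{equation}\label{prod}
\Bigl(1+\frac{\Psi_1^*\Psi_1}{x_1}\Bigr)\cdots
\Bigl(1+\frac{\Psi_K^*\Psi_K}{x_K}\Bigr).
\end{equation}
This product equals $g_a(x)$ times the action of $S(x)$ on $V(a,b)$.
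\end{stat}

\pf
Let $Z_1,\ldots,Z_K$ be the rows of $(u+G)^{-1}\Psi$. They transform under the
diagonal $\g$ in the same way as the rows of $\Psi$. Take
$v\in\HH_b(\MM(a)^\vee)$. For $p<q$ we have $G'_{pq}v=0$, and hence
$$
G'_{pq}Z_q\,v=[G'_{pq},Z_q]\,v=(1-\de_{\bar pq})\,Z_p\,v .
$$
Put $v_0=(\xi\ot1)v$ and $z_p=(\xi\ot1)Z_pv$. Apply $\xi\ot1$ to the equality
$$
uZ_p\,v+\sum_qG_{pq}Z_q\,v=\Psi_p\,v .
$$
The terms with $q<p$ vanish, and $G_{pp}$ is replaced by its value on
$a-\rho$. For $q>p$ substitute $G_{pq}=G'_{pq}-\Psi_p\Psi_q^*$. The total
coefficient of $z_p$ is
$$
u+(a-\rho)(G_{pp})+\#\{\,q\mid q>p,\ q\ne\bar p\,\}=x_p\,.
$$
Therefore $x_pz_p=\Psi_p\,y_{p+1}$, where
$y_p=v_0\cdot1+\sum_{q\ge p}\Psi_q^*z_q$ is an $N\times N$ matrix with entries
in $P[[x^{-1}]]$. So $y_p=(1+\Psi_p^*\Psi_p/x_p)\,y_{p+1}$. Since
$y_1=(\xi\ot1)S(x)v$ and $y_{K+1}=v_0\cdot1$, we get (\ref{prod}).

Let $T_r(x)$ be the matrix (\ref{eval}) for $\Lambda^{k_r}(a_r)$. In that
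factor $E_{ij}$ acts as $\psi_{\bar ri}\psi_{rj}$. The factors of (\ref{prod})
with $p=r$ and with $p=\bar r$ are then
$$
T_r^{\,t}(-x)\qquad\text{and}\qquad
\frac{x-a_r+\frac12}{x-a_r-\frac12}\ T_r(x).
$$
For odd $K$ the middle factor is $(x+\frac12)/x$ times the action of $S(x)$ on
$\Delta$.
\epf

\sub{2.3}
Put $i'=N+1-i$. Let $\omega$ be the composition of $\eta_N$ with the
automorphism $S_{ij}(x)\mapsto S_{i'j'}(x)$ of $\X_N$. When $N$ varies, we
write $V_N(a,b)$ for $V(a,b)$.

\begin{stat}{Proposition 3}
a) For any $w\in\WW$ the modules $V(a,b)$ and $V(wa,wb)$ have the same
composition factors, up to similarity.

b) Each composition factor of the restriction of $V_N(a,b)$ to $\X_{N-1}$
occurs in $V_{N-1}(a,b+\ep)$ for some $\ep\in\{\pm\frac12\}^m$.

c) The pull-back of $V(a,b)$ through $\omega$ is similar to $V(b,a)$.
\end{stat}

\pf
By Proposition 2 we may replace $V(a,b)$ by $\HH_b(\MM(a)^\vee)$.

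a) Fix $y\in\X_N$, and let $t(a,b)$ be its trace on $\HH_b(\MM(a)^\vee)$. It
suffices to show that $t(wa,wb)=t(a,b)$. For $\mathsf E\in\mathcal O$ form the
series
$$
\chi(\mathsf E)=\prod_{\al>0}(e^{\al/2}-e^{-\al/2})\cdot
\sum_c\operatorname{tr}\bigl(\zeta(y)\,|\,(\mathsf E\ot P)_c\bigr)\,e^c ,
$$
where the sum is over the weights of $\mathsf E\ot P$. It is additive in exact
sequences. The module $\MM(a)^\vee\ot P$ is coinduced, so it has no higher
$\n$-cohomology. Taking the Euler characteristic gives
$\chi(\MM(a)^\vee)=\sum_bt(a,b)\,e^b$. If $\LL(a)$ is finite-dimensional, then
the Weyl character formula yields
$$
\chi(\LL(a))=\sum_{w\in\WW}\sgn w\,\sum_b\,t(wa,b)\,e^b .
$$
This sum is antisymmetric under $\WW$, because $\zeta(y)$ commutes with $\g$.
Let $a$ be far from the walls, and let $b-a$ be a weight of $P$. Then the
coefficient of $e^{wb}$ is $\sgn w\cdot t(wa,wb)$, and the required equality
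follows. For fixed $b-a$ both of its sides are polynomials in $a$, by
(\ref{prod}). Hence it holds for all $a$.

b) Write $P=P'\ot\Sigma$. Here the first $N-1$ columns of $\Psi$ act on $P'$,
and the even polynomials in the last column act on $\Sigma$. The space $P'$ is
a direct sum of irreducible modules over the smaller Clifford algebra. As an
$\X_{N-1}$-module,
$$
\HH_b(\MM(a)^\vee)=\Hom_\g(\MM(b)\ot\Sigma,\ \MM(a)^\vee\ot P').
$$
The module $\MM(b)\ot\Sigma$ has a filtration with the quotients $\MM(b+\ep)$.
The claim now follows from the left exactness of $\Hom$.

c) On $P_{b-a}$ we have $(\Psi_p^*\Psi_p)^2=n_p\,\Psi_p^*\Psi_p$. Here
$n_p=\frac N2+b_p-a_p+1$ for $p\ne\bar p$, and $n_p=\frac N2$ for $p=\bar p$.
So the inverse of the $p$th factor of (\ref{prod}) is
$1-\Psi_p^*\Psi_p/(x_p+n_p)$. Replacing $x$ by $-x-\frac N2$ turns this into
$$
1+\frac{\Psi_p^*\Psi_p}{x+b_{\bar p}-\frac12}\quad\text{if }p\ne\bar p,
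\qquad
1+\frac{\Psi_p^*\Psi_p}x\quad\text{if }p=\bar p .
$$
Inversion also reverses the order of the factors. Now apply the automorphism
$\psi_{pi}\mapsto\psi_{\bar p\,i'}$ of $\Cl$. It changes the signs of all
$\g$-weights, and it takes the action of $\omega(S(x))$ to the product
(\ref{prod}) for the pair $(b,a)$.
\epf

\sub{2.4}
We begin the proof of Theorem 1. Let $b$ be dominant. We claim that
\begin{equation}\label{image}
(\xi\ot1)\,\HH_b(\LL(a))=W(a,b).
\end{equation}
By Proposition 2 this will show that $W(a,b)$ is a submodule of $V(a,b)$.

In our ordering $\al_1,\ldots,\al_d$ of the positive roots, any root which is a
sum of two others lies between them. Hence the product in (\ref{F}) is the
extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, evaluated at
the weight $b-\rho$. In any module from $\mathcal O$ it projects the subspace
of that weight onto its $\n$-invariants, and kills there the image of $\n_-$.
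Let $v_a\in\LL(a)$ be the highest vector with $\xi(v_a)=1$. We have
$$
\LL(a)\ot P=v_a\ot P+\n_-(\LL(a)\ot P).
$$
So $\HH_b(\LL(a))$ is the image of $v_a\ot P_{b-a}$ under the projector.

Expand the action of the projector on the tensor product. In each term, the
first factor is acted on by a product $U_1\cdots U_d$ where
$U_t=f_{\al_t}^{\,i_t}e_{\al_t}^{\,j_t}$. Suppose that
$\xi(U_1\cdots U_d\,v_a)\ne0$. Then $\sum_t(i_t-j_t)\al_t=0$. Further, all the
numbers $h_s=\sum_{t\ge s}(i_t-j_t)\hgt\al_t$ are non-negative, and $h_1=0$.
Summation by parts gives
$$
0=\sum_{t=1}^d\,(i_t-j_t)\,\phi(\al_t)=\sum_{s=2}^dh_s\,
\Bigl(\frac{\phi(\al_s)}{\hgt\al_s}-\frac{\phi(\al_{s-1})}{\hgt\al_{s-1}}\Bigr).
$$
Hence every $h_s=0$, and $i_t=j_t$ for all $t$. Then each $U_t$ preserves
$\CC v_a$, and kills it unless $U_t=1$. So only the terms acting entirely in
$P$ survive under $\xi\ot1$. They add up to $F(a,b)$, which proves
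(\ref{image}).

\sub{2.5}
Next we show that $\HH_b(\LL(a))$, if non-zero, is irreducible over the
centralizer $\A^\g$ of the diagonal $\g$. The argument follows the method of
Bernstein and Gelfand \cite{BG}, and uses two facts about dominant $b$. The
module $\MM(b)$ is projective in $\mathcal O$. Every linear endomorphism of
$\MM(b)$ which is locally finite under the adjoint action of $\g$ comes from
$\U(\g)$. For both facts see \cite{BG,J2}.

Take $\varphi,\varphi'\in\HH_b(\LL(a))$ with $\varphi\ne0$. The $\A$-module
$\LL(a)\ot P$ is irreducible. So there is a finite-dimensional subspace
$E\subset\A$, stable under the adjoint action of $\g$, such that the image of
the $\g$-homomorphism
$$
E\ot\MM(b)\to\LL(a)\ot P:\quad y\ot v\mapsto y\,\varphi(v)
$$
contains the image of $\varphi'$. By the first fact, $\varphi'$ lifts to a
homomorphism $\MM(b)\to E\ot\MM(b)$. By the second fact, the lift is given by a
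$\g$-invariant element $\sum y_s\ot u_s$ of $E\ot\U(\g)$. Embed the elements
$u_s$ into $\A$ diagonally. Then $\sum y_su_s$ belongs to $\A^\g$ and sends
$\varphi$ to $\varphi'$, as required.

Apply the first fundamental theorem of invariant theory for $O_K$ to the
associated graded algebra of $\A$. It shows that $\A^{O_K}$ is generated by the
traces of the powers $G^s$ and by the entries of the matrices $\Psi^*G^s\Psi$.
The traces act on $\LL(a)$ as scalars, and the entries belong to
$\zeta(\X_N)$. Let $\varpi$ be the product of the elements of an orthonormal
basis in the span of $\psi_{11},\ldots,\psi_{K1}$. Its square is a non-zero
scalar, and $O_K$ acts on it by the determinant. Hence
$\A^\g=\A^{O_K}+\A^{O_K}\varpi$. Conjugation by $\varpi$ multiplies each
$\zeta(S_{ij}(x))$ by a sign. So for any irreducible $\X_N$-submodule $L$ of
$\HH_b(\LL(a))$, the subspace $\varpi L$ is also an irreducible submodule, and
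$L+\varpi L$ is the whole space. This proves part (a) of Theorem 1.

For dominant $b$ the functor $\HH_b$ is exact. The composition factors of
$\MM(a)^\vee$ have the form $\LL(a')$ where $a'\in\WW_a\,a$. Thus we obtain the
following.

\medskip
(C) \textit{For dominant $b$, every composition factor of $V(a,b)$ is similar
to a direct summand of $W(a',b)$ for some $a'\in\WW_a\,a$.}
\medskip

\noindent
Each $\WW$-orbit contains a dominant weight. So part (b) follows from (A),
Proposition 3(a) and (C).

For part (c) we use the skew Howe duality \cite{H}. Over
$\so_{2m}\times O_M$, the exterior algebra of $\CC^m\ot\CC^M$ is the direct sum
of the modules $\LL(a)\ot W_\mu$ where $\mu_1\le m$ and $a$ is given by
(\ref{ab}). Compare this with the same decomposition for $N+M$. Then the space
(\ref{skew}) gets identified with $\HH_b(\LL(a))$. Put
$y=x-\frac M2+\frac12$. By (\ref{olsh}), (\ref{image}) and Proposition 2, the
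action of $\beta_{NM}(S(x))$ becomes that of $S(x)$ on $W(a,b)$, multiplied by
$(1-m/y)\,g_a(x)$. This factor equals $f_\mu(y)^{-1}$. Indeed, both are equal
to $1$ for empty $\mu$, and adding a box of content $c$ multiplies both by
$1-(y-c)^{-2}$. Theorem 1 is proved.

\sub{2.6}
Let us prove Theorem 2. For any strictly dominant $c$ we have
\cite[Kapitel 2]{J1}
\begin{equation}\label{char}
\operatorname{ch}\LL(c)=\sum_{w\in\WW_c}\sgn w\cdot\operatorname{ch}\MM(wc).
\end{equation}
Since $\HH_b$ is exact, this gives the formula for $\dim W(a,b)$.

Every weight $\ep$ of $\Sigma$ has $\ep_\al\in\{0,\pm1\}$. So $c+\ep$ is
dominant and has the same integral roots as $c$. Multiply (\ref{char}) by the
character of $\Sigma$. The alternating sums for non-regular $c+\ep$ vanish, and
the others are again of the form (\ref{char}). Distinct dominant weights belong
to distinct blocks of $\mathcal O$. Therefore
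\begin{equation}\label{pieri}
\LL(c)\ot\Sigma\ \cong\bigoplus_{c+\ep\ \text{strictly dominant}}\LL(c+\ep).
\end{equation}
Write $P=\Sigma^{\ot N}\ot\CC^{\dim\Delta}$, where the even polynomials in the
$i$th column of $\Psi$ act on the $i$th copy of $\Sigma$. Applying
(\ref{pieri}) $N$ times, we get the decomposition of $\HH_b(\LL(a))$ by paths.

Let $\theta$ be the $i$th column of $\Psi$. Let the matrix $G^{[i-1]}$ describe
the action of $\g$ on $\LL(a)\ot\Sigma^{\ot(i-1)}$. Since $D_i(x)$ is a Schur
complement, (\ref{schur}) gives
$$
\zeta(D_i(x))=1+\theta^*\bigl(u+\tfrac{i-1}2+G^{[i-1]}\bigr)^{-1}\theta .
$$
On $\LL(c^{i-1})\ot\Sigma$ this is the action of $S_{11}(x+\frac{i-1}2)$ from
the case $N=1$. It commutes with $\g$, so it is scalar on each summand
$\LL(c^i)$. To find the scalar, use Proposition 2 with $N=1$. The two factors
of (\ref{prod}) numbered $r$ and $\bar r$ then contribute
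$$
\frac{x+a_r+\frac12}{x+a_r-\frac12}\quad\text{if }b_r=a_r-\half,
\qquad
\frac{x-a_r+\frac12}{x-a_r-\frac12}\quad\text{if }b_r=a_r+\half .
$$
So for $N=1$ the product (\ref{prod}) equals $C_a(x+\frac12)/C_b(x)$. Taking
the factor $g_a(x)$ into account, we obtain (\ref{spec}).

It remains to exhibit a path. Put
$$
c^i_r=\min\bigl(a_r+\tfrac i2,\ b_r+\tfrac{N-i}2\bigr).
$$
The minimum makes sense, because the two numbers differ by the integer
$k_r+i-N$. This sequence goes from $a$ to $b$, with steps in
$\{\pm\frac12\}^m$. If $r<s$ and $a_r-a_s\in\ZZ$, then $a_r-a_s>0$ and
$b_r-b_s>0$, whence $c^i_r-c^i_s>0$. For any $r$ and $s$, the sum
$c^i_r+c^i_s$ exceeds $a_r+a_s$ or $b_r+b_s$ by a non-negative integer. This
takes care of the remaining integral roots. So each $c^i$ is strictly
dominant, and Theorem 2 is proved.

%==============================================================================

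\section{Classification of the tame modules}

\noindent\textbf{3.1.}
In this subsection and the next one, $N=2$. Put
$$
h(x)=D_1(x-\half)^{-1}D_2(x-\half).
$$

\begin{stat}{Proposition 4}
On a tame module, $h(x)$ acts as a rational function of $x$. Its pole at
$x=0$ has order at most two, and all its other poles are simple.
\end{stat}

\pf
We may work in $\mathrm Y(\gl_2,\sigma)$. Put $J=S_{12}^{(1)}=-S_{21}^{(1)}$.
Taking the coefficients of $x^1$ and $x^0$ in (\ref{rel}), we get
\begin{gather*}
[J,S_{11}(y)]=-S_{12}(y)-S_{21}(y),\qquad
[J,S_{12}(y)]=S_{11}(y)-S_{22}(y),\\
[S_{11}^{(2)},S_{12}(y)]=(2y+1)\,S_{12}(y)-2\,S_{11}(y)\,J .
\end{gather*}
Put $e(x)=S_{11}(x-\frac12)^{-1}S_{12}(x-\frac12)$. Then these relations give
$$
h(x)=1+e(x)^2-[J,e(x)],
\qquad
x\,e(x)-\half\,[S_{11}^{(2)},e(x)]=J\,;
$$
cf.\ \cite{LWZ}. On a tame module the operator $J$ is a finite sum
$\sum_cJ_c$ where $[S_{11}^{(2)},J_c]=2c\,J_c$. Hence
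$e(x)=\sum_cJ_c/(x-c)$. Since $h(x)$ commutes with $S_{11}^{(2)}$, only the
components commuting with $S_{11}^{(2)}$ contribute to it. Thus
$$
h(x)=1+\sum_c\frac{J_cJ_{-c}}{x^2-c^2}-\sum_c\frac{[J_{-c},J_c]}{x-c}\ ,
$$
and the claim follows.
\epf

\sub{3.2}
Let us prove Theorem 4. Consider any tensor product (\ref{strings}), and write
$I_s=\{p_s,\ldots,q_s\}$. The series $D_1(x)=S_{11}(x)$ acts on it as
$T_{11}(-x)T_{11}(x)$, plus terms involving $T_{21}$. These terms shift the
$\gl_2$-weight in a fixed direction. The action of $T_{11}(x)$ is triangular in
the basis of products of weight vectors. So the eigenvalues of $D_1(x)$,
counted with multiplicities, are
\begin{equation}\label{D1}
\prod_{s=1}^l\frac{x^2-y_s^2}{x^2-(p_s-\frac12)^2}
\quad\text{where}\quad
y_s\in\{p_s-\half,\,p_s+\half,\ldots,q_s+\half\}.
\end{equation}
The Sklyanin determinant $D_1(x)D_2(x-1)$ equals
$\operatorname{qdet}T(x)\operatorname{qdet}T(1-x)$, and the quantum determinant
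is group-like \cite{MNO}. Hence $D_1(x+\frac12)D_2(x-\frac12)$ acts as the
scalar
$$
\frac{x^2-\ga^2}{x^2}\,\prod_{s=1}^l\frac{x^2-(q_s+1)^2}{x^2-p_s^2}\ .
$$
Dividing by $D_1(x+\frac12)D_1(x-\frac12)$, we find the eigenvalues of $h(x)$:
\begin{equation}\label{h}
\frac{x^2-\ga^2}{x^2}\,\prod_{s=1}^l
\frac{(x^2-(p_s-1)^2)\,(x^2-(q_s+1)^2)}
{(x^2-(y_s-\frac12)^2)\,(x^2-(y_s+\frac12)^2)}\ .
\end{equation}

Suppose that the numbers $\pm a_r$ are pairwise distinct. Change signs so that
$a_r+a_t\in\ZZ$ only when $a_r$ and $a_t$ are positive elements of
$\frac12\ZZ$. Split the set $\{a_1,\ldots,a_m\}$ into maximal strings. In the
corresponding module (\ref{strings}), the product of the highest vectors has
the highest weight (\ref{hw}). So $L(\ga;a)$ is a subquotient of this module.
The ranges of the $y_s$ in (\ref{D1}) are disjoint, and their union contains no
pair of opposite non-zero numbers. Hence the eigenvalues (\ref{D1}) are
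pairwise distinct, and $L(\ga;a)$ is tame.

Now suppose that two of the numbers $\pm a_r$ coincide. Take the tensor product
provided by (B). By Proposition 4 it is enough to find an eigenvalue (\ref{h})
which has a multiple pole as a function of $x^2$. For a string
$I=\{p,\ldots,q\}$ consider its factor in (\ref{h}) as a function of $x^2$. Let
$o_I(c)$ be the greatest order of pole of this factor at $x^2=c^2$, over all
choices of $y$; a zero counts as a pole of negative order. Either factor of the
numerator can be cancelled by an extreme value of $y$. So $o_I(c)\ge0$, unless
$I=-I$ and $c=\pm(q+1)$. In particular, $o_I(0)\ge0$ and $o_I(\frac12)\ge0$ for
every $I$. There are three cases.

If some string $I$ contains $0$, then $o_I(0)\ge1$. Here $\ga\ne0$, so the first
factor of (\ref{h}) makes the pole at $x^2=0$ multiple.

If some string $I$ contains $\frac12$ and $-\frac12$, then the choice $y=0$
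gives $o_I(\frac12)=2$. Here $\ga^2\ne\frac14$, so this double pole survives.

In the remaining case no string meets its negative, so all $o_I(c)\ge0$. For
some $c\ne0$, two of the strings meet $\{c,-c\}$, and $\ga^2\ne c^2$. It
suffices to check that $o_I(c)\ge1$ for each such string $I$. The number
$o_I(c)$ is unchanged when $I$ or $c$ changes sign, so let $c\in I$. If the
numerator does not vanish at $x^2=c^2$, take $y=c+\frac12$. Otherwise we may
assume that $-c=p-1$. Then $2c$ is a positive integer. If $c\ge1$, the string
would contain both $c-1$ and $1-c$. Hence $c=p=\frac12$, and $y=0$ gives a
simple pole. Theorem 4 is proved.

\sub{3.3}
Let $N\ge2$. The eigenvalues of $H$ on $V(a,b)$ do not exceed $m+\ka=K/2$. This
value is attained only if $0<k_r<N$ for all $r$. Call a composition factor of
$V(a,b)$ \textit{full} if $H$ has the eigenvalue $K/2$ on it. For $N\ge3$ and
$0<k_r<N$, every leading factor is full. As in \cite{NT}, we will argue by
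restriction to smaller $N$. We do so for all full factors, because fullness is
easy to follow under restriction.

\begin{stat}{Proposition 5}
Let $N\ge3$. If $V_N(a,b)$ has a tame full composition factor, then
$a_\al\,b_\al>0$ for all integral roots $\al$.
\end{stat}

\pf
Call the pair $(a,b)$ \textit{$N$-tame} if $V_N(a,b)$ has a tame full
composition factor. Let $(a,b)$ be $N$-tame where $N\ge3$. We make two
observations.

\smallskip
(i) The pair $(a,b+\ep)$ is $(N-1)$-tame for some $\ep\in\{\pm\frac12\}^m$.
Indeed, restrict the given factor to $\X_{N-1}$. The restriction is tame, and
$H$ has the eigenvalue $K/2$ on one of its composition factors. Now use
Proposition 3(b).

\smallskip
(ii) The pair $(b,a)$ is $N$-tame. Indeed, inverting the triangular
decomposition of $S(x)$ shows that
$\omega(D_i(x))=D_{i'}(-x-\frac N2)^{-1}$. So $\omega$ preserves tameness. The
element $\omega(H)$ of $\so_N$ is conjugate to $H$ under $SO_N$, so $\omega$
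also preserves fullness. Now use Proposition 3(c).

\smallskip
Next we describe the first member $a$ of any $2$-tame pair. Here all $k_r=1$,
and $\Delta$ is $\CC_0$ or $\CC_{1/2}\oplus\CC_{-1/2}$. So the full factor is
$L(\ka;a)$. Apply (\ref{absorb}) as many times as possible, changing signs and
order of the coordinates when necessary. Then apply Theorem 4. We see that the
multiset $\{a_1^2,\ldots,a_m^2\}$ consists of the numbers
$\ka^2,(\ka+1)^2,\ldots,(\ga-1)^2$ for some $\ga\in\ka+\ZZ_{\ge0}$, together
with a set of distinct non-zero numbers. This has two consequences.

\smallskip
(iii) If $K$ is odd, then no coordinate of $a$ is zero.

\smallskip
(iv) If $a_r=\pm a_s$ for some $r\ne s$, then $a_r=\pm t$ for a positive
$t\in\ka+\ZZ$. Moreover, at least $t-\ka+2$ coordinates of $a$ then belong to
$\pm\{\ka,\ka+1,\ldots,t\}$.

\smallskip
Let $N=3$. Fullness means here that all $k_r\in\{1,2\}$, so
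$b-a\in\{\pm\frac12\}^m$. By (i) and (ii), both $a$ and $b$ have the properties
(iii) and (iv). Suppose that $a$ is not regular. By (iii) we then have
$a_r=\pm a_s$ for some $r\ne s$. Take the $t-\ka+2$ coordinates of $a$ given by
(iv). The corresponding coordinates of $b$ lie in $\ka+\frac12+\ZZ$. By (iii)
and (iv) applied to $b$, their absolute values are non-zero and distinct. But
these values belong to the set $\{\ka+\frac12,\ldots,t+\frac12\}$, which has
only $t-\ka+1$ elements. This contradiction shows that $a$ is regular. By (ii),
so is $b$. For an integral root $\al$, the non-zero integers $a_\al$ and
$b_\al$ differ at most by $1$. Hence they have the same sign.

Let $N>3$. By (i) and induction on $N$, there is $\ep$ such that
$a_\al\,(b+\ep)_\al>0$ for all integral roots. In particular, $a$ is regular.
By (ii), the same argument shows that $b$ is regular. The non-zero integers
$b_\al$ and $(b+\ep)_\al$ differ at most by $1$, so they have the same sign.
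Thus $a_\al\,b_\al>0$.
\epf

\sub{3.4}
We can now prove Theorem 3. Condition (b) implies (a) by Theorem 2, and (a)
implies (c) by Proposition 5.

Assume (c). The simultaneous action of $\WW$ on $a$ and $b$ permutes the numbers
$k_r$ and replaces some of them by $N-k_r$. It preserves condition (c) and the
weight $\nu$. By Proposition 3(a) we may therefore assume that $b$ is dominant.
Then (c) says that both $a$ and $b$ are strictly dominant. By (C), the module
$L$ is similar to a direct summand of $W(a',b)$ for some $a'\in\WW_a\,a$. It
remains to show that $a'=a$.

Put $k'_r=\frac N2+a'_r-b_r$. Let $j\le N/2$. For any $\so_N$-weight of the
$k$th exterior power of $\CC^N$, the absolute values of the first $j$
coordinates add up to at most $\min(j,k,N-k)$. The module $V(a',b)$ has the
weight $\nu$, up to the sign of the last coordinate. Hence
$$
\sum_{r=1}^m\min(j,k_r,N-k_r)\le\sum_{r=1}^m\min(j,k'_r,N-k'_r).
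$$
Put $j=\min(i,N-i)$ and sum over $i=1,\ldots,N-1$. We get
$$
\sum_{r=1}^mk_r(N-k_r)\le\sum_{r=1}^mk'_r(N-k'_r).
$$
In terms of the standard bilinear form on $\CC^m$, this reads
$(b-a',b-a')\le(b-a,b-a)$. Since $(a',a')=(a,a)$, it means that
$(b,a-a')\le0$. On the other hand, $a$ is dominant, so $a-a'$ is a sum of
positive integral roots. Each such root $\al$ has $(b,\al)>0$. Therefore the
sum is empty, and $a'=a$. This gives (b), and Theorem 3 is proved.

%==============================================================================

\end{document}
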